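# Braiding unpaired Majorana modes in a two-dimensional $s$-wave cold atomic superfluid by steering the Raman beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defects imprinted on a two-dimensional $s$-wave superfluid with Raman spin-orbit coupling are known to bind symmetry-protected Majorana pairs at their corners. We show that such pairs can be pulled apart and braided by changing only the Raman wave vector. For every $n\ge2$ we construct a static pattern of $n$ defect lines carrying $2n$ separated Majorana modes. Closed paths of the wave vector generate the whole braid group on $n$ of them. We prove this for the two-dimensional Bogoliubov–de Gennes equation with a uniform pairing field. The gap decreases as a power of the pattern length, while the level splittings and braiding errors decrease faster than any power, even when chiral symmetry is weakly broken.

## I. Introduction

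Majorana zero modes (MZMs) store quantum information nonlocally, and exchanging them transforms the ground state by non-commuting unitaries [1,2]. They arise from spin-orbit coupling (SOC), a Zeeman field and $s$-wave pairing [3], all of which are available in Raman-dressed Fermi gases [4]. Jiang, Qu and Zhang found that a line imprinted on a two-dimensional (2D) superfluid can act as a topological wire [5]. Wu, Luo, Hou and Zhang then showed that an imprinted loop binds a Majorana pair wherever the SOC along it changes sign [6], as also happens in nanowires [7]. The direction of the Raman beams selects the corners that carry the pairs. However, the two members of a pair occupy the same place, their protection requires chiral symmetry, and no braid was constructed.

Existing schemes for non-commuting braids address different parts of the sample separately. They use gates along a wire network [8], operations on individual sites and links of atomic wires [9], or, in the recent corner-mode proposal of Gao *et al.* [10], separate time-dependent parameters on each flake. Uniform controls have also been studied. Li, Neupert, Bernevig and Yazdani braided MZMs on fixed magnetic chains by rotating an external field [11], and Ref. [12] exchanged two corner modes by a parameter cycle. Repeating such a cycle gives only the powers of one gate. To our knowledge, no earlier scheme obtains every braid of arbitrarily many MZMs from a fixed number of uniform controls.

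Here we give such a scheme in the setting of Ref. [6]. Our results are as follows.

(i) A static pattern of $n$ lines hosts exactly $2n$ unpaired, spatially separated MZMs, with no other states below an explicit gap.

(ii) Loops of the in-plane Raman wave vector realize all generators of the braid group on $n$ of these modes. Two control parameters is the minimum possible, because the holonomies of a single parameter form a cyclic group.

(iii) Both statements are proved in the full 2D mean-field model. They survive weak local perturbations that break chiral symmetry, including Raman detuning.

(iv) When chiral symmetry holds, loops on which two modes recombine into a corner pair give continuous rotations, including the $\pi/8$ gate.

Section II defines the pattern, Sec. III locates its zero modes, and Sec. IV treats braiding. Section V discusses scope and limitations. The proofs are in Appendices A–C.

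## II. Spin-orbit-coupled $s$-wave superfluid with a bundle of defect lines

We set $\hbar=2m=1$ and fix a unit of length. In the Nambu basis $(c_\uparrow,c_\downarrow,c_\downarrow^\dagger,-c_\uparrow^\dagger)$, the continuum Hamiltonian of Ref. [6] with an imprinted potential $V$ is

$$H(\mathbf q)=\big[(\mathbf p+\mathbf q\,\sigma_y)^2+V(x,y)-\mu\big]\tau_z-h\sigma_z+\Delta\tau_x .\tag{1}$$

Here $2\mathbf q$ is the in-plane momentum transferred by the Raman beams. We take constants $h>\Delta>0$ and define $w=\sqrt{h^2-\Delta^2}$ and $\Sigma=\sigma_y\tau_z$. The Hamiltonian anticommutes with the chiral operator $\mathcal C=\sigma_y\tau_y$ and with the particle-hole operator $\mathcal P=\mathcal C\mathcal K$, where $\mathcal K$ is complex conjugation.

**A single line.** Line $j$ has a smooth, even, compactly supported cross section $U_j(y)\le0$. Its normalized ground state $\chi_j>0$ has energy $-\kappa^2$, the same for all $j$, and tails $A_je^{-\kappa|y|}$. Put $K_j=-\partial_y^2+U_j+\kappa^2\ge0$. We fix $q_0>0$ and choose $\mu=q_0^2-\kappa^2-w$.

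For a straight line along $x$ and $\mathbf q=(q_0,0)$, a transverse state with $K_j=\omega$ and momentum $k$ along the line is governed by

$$H_0(k,\omega)=(k^2+w+\omega)\tau_z+2q_0k\,\Sigma-h\sigma_z+\Delta\tau_x ,\tag{2}$$

$$\det H_0=\big[(k^2+w+\omega)^2-w^2-4q_0^2k^2\big]^2+16q_0^2\Delta^2k^2 .\tag{3}$$

For $\omega\ge0$ the determinant vanishes only at $k=\omega=0$. Thus the lowest subband is at its topological transition, and a small negative energy shift makes it topological. All other states, including those of the surrounding superfluid, are gapped.

A small transverse component $q_y$ shifts the subband by $D_jq_y^2$, where (Appendix A)

$$D_j=\frac{h^2}{w^2}(1-4\Lambda_j),\qquad \Lambda_j=\langle\chi_j'|(K_j+2w)^{-1}|\chi_j'\rangle .\tag{4}$$

This is a Franck–Condon effect: transverse recoil weakens the Raman coupling within the subband. It is absent from a strictly one-dimensional theory, where $q_y$ can be gauged away.

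We use one cross section $U_1$ for all odd lines and another, $U_2$, for all even lines, with $D_1>D_2$. Such a choice exists. Indeed $0<\Lambda_j\le\|\chi_j'\|^2/2w$, and $\|\chi_1'\|^2\le\max|U_1|-\kappa^2$ tends to zero when $U_1$ is widened at fixed binding energy.

**The pattern.** A large number $N$ sets a length and two energies,

$$L=N^5,\qquad \epsilon=N^{-3},\qquad g=N^{-4}.$$

Note that $g^2=\epsilon/L$ and $gL=\epsilon/g=N$. Let $s=x/L$ and $s_j=6j+4$. Define $\beta(s)=\frac14e^{-1/(1-s^2)}$ for $|s|<1$ and $\beta=0$ otherwise, so that $\beta<0.1$ and $|\beta'|<1/2$. Write $\beta_j(s)=\beta(s-s_j)$. The potential is

$$V=\epsilon W(s)+\sum_{j=1}^n(1+\epsilon a_j)\,U_j\big(y-y_j(x)\big),\tag{5}$$

$$y_1=0,\qquad y_{j+1}-y_j=\frac1\kappa\ln\frac{2\kappa A_1A_2}{\epsilon\,[\beta_j(s)+e^{-N}]}.\tag{6}$$

The depth offsets are fixed by $a_j\langle\chi_j|U_j|\chi_j\rangle=(-1)^j/2$. The shallow trap $W$ is smooth, even and nondecreasing in $|s|$. It equals $|s|$ for $1\le|s|\le s_n$ and is constant at large $|s|$.

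Neighboring lines are at least $N/\kappa$ apart, except near $s=s_j$, where lines $j$ and $j+1$ approach to a distance of order $\ln N$. We call this narrowing the $j$th *cusp*. A path entering it along one line and leaving along the other reverses its direction relative to $\mathbf q$. A cusp is therefore an SOC-reversing corner with vanishing opening angle.

**The controls.** Only $\mathbf q$ is varied. We parametrize it by two numbers $(\nu,b)$:

$$q_y^2=\epsilon\,\frac{1-2b}{D_1-D_2},\qquad q_x^2=q_0^2-\epsilon\nu-\frac{D_1+D_2}{2}\,q_y^2 .\tag{7}$$

Here $q_x,q_y\ge0$, and $(\nu,b)$ lies in the rectangle $s_0\le\nu\le s_{n-1}$, $|b|\le1/2$. Below, $C$ and $c$ denote positive constants independent of $N$ and of the controls.

## III. Unpaired Majorana modes on the defect bundle

Appendix A proves that at energies of order $g$ the Hamiltonian (1) reduces to an $n$-channel Dirac operator,

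$$H_{\rm eff}=v\,p_x\rho_y+m(x)\rho_z,\qquad v=\frac{2q_0\Delta}{h},\qquad m(x)=\frac wh\,\epsilon\,M(x/L).\tag{8}$$

The Pauli matrices $\rho$ act on the kernel of $H_0(0,0)$, where $\mathcal C=\rho_x$. The nonzero entries of the real symmetric matrix $M$ are

$$M_{jj}=W(s)-\nu+(-1)^jb,\qquad M_{j,j+1}=M_{j+1,j}=-\beta_j(s).\tag{9}$$

A Jackiw–Rebbi mode [13] sits at each zero of an eigenvalue of $M$, which we call a *front*. There are $n$ fronts near $s=\nu$, with modes $\gamma_j$, and $n$ near $s=-\nu$, with modes $\bar\gamma_j$. The parameter $\nu$ moves the fronts together, while $b$ displaces the odd ones relative to the even ones.

The gap follows from the identity

$$H_{\rm eff}^2=v^2p_x^2+m^2+v\,m'\rho_x .\tag{10}$$

Near the right-hand fronts $M'\ge1/2$ as a matrix, so $vm'\ge g_*^2$, where

$$g_*=\frac{\sqrt{q_0w\Delta}}{h}\,g .\tag{11}$$

All right-hand modes therefore have the same chirality, $\mathcal C=-1$, like the two members of a corner pair. The other levels lie above $(1-o(1))g_*$ (Appendix B).

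The window $|s-\nu|<2$ meets at most one cusp. If it meets cusp $j$, then $M$ is diagonal there apart from the block of lines $j$ and $j+1$,

$$s-\nu-R\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha\end{pmatrix},\qquad R\cos\alpha=(-1)^{j+1}b,\quad R\sin\alpha=\beta_j(s),\tag{12}$$

with $0\le\alpha\le\pi$ and $0\le R<0.51$. Since $|R'|<1/2$, the block has exactly two fronts $z_\pm$. In terms of the unit vectors $e_j$ of the lines, their positions and eigenvectors are

$$\begin{aligned}z_+&=\nu+R(z_+),& e_+&=\cos\tfrac\alpha2\,e_j+\sin\tfrac\alpha2\,e_{j+1},\\ z_-&=\nu-R(z_-),& e_-&=-\sin\tfrac\alpha2\,e_j+\cos\tfrac\alpha2\,e_{j+1}.\end{aligned}\tag{13}$$

Inside a cusp, tunneling holds the two modes apart along $x$. Outside it, they may pass each other at a large distance along $y$. They meet and form a corner pair only at the mouth of the cusp, when $b$ and $\beta_j$ are both small.

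## IV. Braiding by Raman steering

For odd $j$, let $\Gamma_j$ be the rectangular loop

$$(\nu,b):\quad(s_0,\tfrac12)\to(s_j,\tfrac12)\to(s_j,-\tfrac12)\to(s_0,-\tfrac12)\to(s_0,\tfrac12).\tag{14}$$

For even $j$, traverse it in the opposite direction. The legs of constant $\nu$ are parametrized by $q_y$, so the path of $\mathbf q$ is piecewise smooth.

**Theorem.** Fix $n\ge2$, $q_0$, $h$, $\Delta$ and the two cross sections. There are $c,\delta_0>0$ such that the following holds for all sufficiently large $N$. Let $\delta H(x,y)$ be any static Hermitian matrix function that anticommutes with $\mathcal P$ and satisfies $\|\delta H\|\le\delta_0g$. Then, along each loop $\Gamma_j$ with $1\le j\le n-1$:

(a) The spectrum of $H+\delta H$ in $|E|<g_*/2$ consists of exactly $2n$ eigenvalues, and they satisfy $|E|\le e^{-cN}$.

(b) Up to errors $e^{-cN}$, their eigenspace is spanned by $2n$ normalized $\mathcal P$-invariant functions, any two of which obey $\int|\gamma||\gamma'|\,d^2r\le e^{-cN}$.

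(c) Up to errors $e^{-cN}$, adiabatic transport around $\Gamma_j$ gives

$$\gamma_j\to\gamma_{j+1},\qquad\gamma_{j+1}\to-\gamma_j,\tag{15}$$

and leaves the other $2n-2$ modes unchanged.

The allowed perturbations include a Raman detuning ($\sigma_y$) and an imaginary part of the pairing field ($\tau_y$), both of which break $\mathcal C$.

The exchange can be read off from Eq. (13) by following the four legs.

1. The fronts advance to cusp $j$ with $|b|=1/2$. In each earlier cusp, $\alpha$ leaves $0$ or $\pi$ and returns to the same value, so no permutation occurs.
2. At $\nu=s_j$ the sign of $b$ is reversed. Both fronts have $|z_\pm-s_j|<0.51$, where $\beta_j>0.06$. Hence $z_+-z_->0.12$, and $\alpha$ passes continuously through $\pi/2$.
3. The fronts retreat with $|b|=1/2$. On leaving cusp $j$, the angle $\alpha$ has gone from $0$ to $\pi$. Thus $e_+$ has changed from $e_j$ to $e_{j+1}$, and $e_-$ from $e_{j+1}$ to $-e_j$.
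4. At $\nu=s_0$ the matrix $M$ is diagonal, and $b$ is restored without changing any eigenvector.

For even $j$, step 4 comes first. The remaining eigenvectors, including all left-hand ones, return to themselves. Appendix C shows that the exact 2D modes follow these eigenvectors with the stated accuracy.

Equation (15) is Ivanov's exchange rule [2]. Up to a phase, it acts on the ground states as $\exp(\pi\gamma_{j+1}\gamma_j/4)$. All loops share one base point, so concatenating them realizes any braid on $n$ strands.

Non-commutativity has a deterministic signature for $n=3$. The sequence $\Gamma_1\Gamma_2\Gamma_2\Gamma_1$ flips the fermion parities $i\bar\gamma_j\gamma_j$ of lines 2 and 3. The same four loops in the order $\Gamma_1\Gamma_1\Gamma_2\Gamma_2$ flip those of lines 1 and 3.

Corner pairs supply further gates.

**Corollary.** Let $\delta H=0$, and let the loop turn at $\nu=\bar\nu\in[s_j-3,s_j]$ instead of at $s_j$. Then (a) still holds. Up to $e^{-cN}$, the holonomy rotates the plane of $\gamma_j,\gamma_{j+1}$ by an angle that varies continuously with $\bar\nu$ from $0$ to $\pi/2$ (mod $2\pi$). Products of these loops and their inverses therefore give every rotation in $SO(n)$ of $\gamma_1,\dots,\gamma_n$.

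A rotation by $\pi/4$ is the $\pi/8$ gate. Such intermediate angles are geometric but not topologically protected. Analogous local mixing is known for Majorana Kramers pairs [14].

## V. Discussion and Conclusion

In Ref. [6] the beam direction selects the corners occupied by symmetry-protected pairs. With the same ingredients and a different static pattern, we obtain any even number $2n\ge4$ of isolated modes, and the beams perform every braid on $n$ of them.

The idea of moving MZMs with a uniform field is due to Li *et al.* [11]. The ends of parallel wires were braided with local controls in Ref. [9], and Ref. [15] gives an exchange in a single wire that requires parameter tuning. The new element here is that the position of the fronts selects the generator, while the transverse recoil executes it. The number of controls is then independent of $n$.

The result has three limitations. First, it concerns the continuum mean-field model with a prescribed uniform $\Delta$, such as a molecular reservoir could supply [16]. We have not solved the self-consistent gap equation. Second, it is asymptotic. The proved gap scales as $L^{-4/5}$ and the errors as $\exp(-cL^{1/5})$, and we have neither optimized these exponents nor estimated the smallest usable $N$. Third, the tolerated perturbations are a fixed fraction of this small gap. Reaching experimental sizes will require numerical design.

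In summary, a fixed defect pattern and two steerable Raman beams suffice for the full non-Abelian braiding of Majorana modes in a 2D $s$-wave superfluid.

## Appendix A: Low-energy theory of the defect bundle

Let $\cos\vartheta=w/h$ and $\sin\vartheta=\Delta/h$. The kernel of $H_0(0,0)$ is spanned by the two columns of

$$\iota=\Big(|{\uparrow}\rangle\otimes(\cos\tfrac\vartheta2,\sin\tfrac\vartheta2)^T,\ \ |{\downarrow}\rangle\otimes(\sin\tfrac\vartheta2,-\cos\tfrac\vartheta2)^T\Big).$$

Under $X\mapsto\iota^\dagger X\iota$,

$$\tau_z\mapsto\tfrac wh\rho_z,\quad\tau_x\mapsto\tfrac\Delta h\rho_z,\quad\sigma_z\mapsto\rho_z,\quad\Sigma\mapsto\tfrac\Delta h\rho_y,\quad\mathcal C\mapsto\rho_x.\tag{A1}$$

From now on $\chi_j$ and $U_j$ are centered at $y_j(x)$. For functions $u_j(x)\in\mathbb C^2$, define $\mathcal Iu=\sum_j\chi_j\,\iota u_j$.

Equation (6) gives $U_i\chi_j=O(\epsilon)$ for $i\ne j$, and $\mathcal I^\dagger\mathcal I=1+O(\epsilon\ln N)$. With $t=1/(1-s^2)$ we have $|\beta^{(l)}|\le Ct^{2l}e^{-t}\le CN^{2l}(\beta+e^{-N})$ for $l=1,2$. Hence $y_j'=O(\epsilon)$ and $y_j''=O(\epsilon^2)$.

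**Lemma 1.** As $N\to\infty$, uniformly in the control rectangle,

$$\big\|g(H+ig)^{-1}-\mathcal I\,g(H_{\rm eff}+ig)^{-1}\mathcal I^\dagger\big\|\to0 .$$

*Step 1: an a priori bound.* We use the IMS formula [17]. For a partition of unity $\sum_l\theta_l^2=1$, a Schrödinger operator $S$ satisfies $S=\sum_l\theta_lS\theta_l-\sum_l|\theta_l'|^2$.

Let $K(x)=-\partial_y^2+\kappa^2+\sum_jU_j$, and let $\Pi(x)$ project onto the span of the $\chi_j$. Then $K\Pi=O(\epsilon)$. Apply the IMS formula in $y$ with one cutoff per well, so that $|\theta_l'|\le C/\ln N$. Each isolated well has a gap above its ground state, which gives $K\ge c$ on the complement of $\Pi$. Thus $K(x)$ is within $O(\epsilon)$ of an operator with kernel $\operatorname{Ran}\Pi$ and all other spectrum in $[c,\infty)$.

Equation (3), the chiral pairing of eigenvalues and the growth of $H_0$ at infinity imply, for $z\in\mathbb C^4$,

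$$|H_0(k,0)z|\ge c\big(|k||z|+|(1-\iota\iota^\dagger)z|\big),\qquad |H_0(k,\omega)z|\ge c(1+|k|)|z|,$$

the second for $\omega$ bounded away from zero. By the spectral theorem, these bounds apply to $H_0(p_x,K(x_0))$ at each fixed $x_0$, up to $O(\epsilon)$.

Now take a partition of unity in $x$ on the scale $\epsilon^{-1/2}$, and freeze $K$ and $\Pi$ on each piece. The freezing errors, the commutators with the cutoffs, and the remaining terms of $H$ are all $O(\sqrt\epsilon)\|\psi\|_{H^1}$. Also $\|\psi\|_{H^1}\le C(\|H\psi\|+\|\psi\|)$. Summing squares over the pieces gives

$$\|p_x\psi\|+\|\psi-\mathcal I\mathcal I^\dagger\psi\|\le C\big(\|H\psi\|+\sqrt\epsilon\,\|\psi\|\big).\tag{A2}$$

*Step 2: dressed states.* Since $\chi_j'\perp\chi_j$, we can define

$$\zeta_j=-2H_0(0,K_j)^{-1}\Sigma\,p_y\chi_j\iota,\qquad H_0(0,\omega)^{-1}=\frac{(w+\omega)\tau_z+\Delta\tau_x+h\sigma_z}{\omega(\omega+2w)} .$$

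Measuring $y$ from the center of the line, $K_j^{-1}\chi_j'=-y\chi_j/2$. Hence $\langle\chi_j'|K_j^{-1}|\chi_j'\rangle=1/4$. Solving outside the well shows that $(K_j+2w)^{-1}\chi_j'=O(e^{-\kappa|y|})$. So $\zeta_j$ and its derivatives are $O((1+|y|)e^{-\kappa|y|})$.

Put $\Phi_j=\chi_j\iota+q_y\zeta_j$ and $\mathcal Ju=\sum_j\Phi_ju_j$. The first order in $q_y$ cancels exactly:

$$\big[H_0(0,K_j)+2q_y\Sigma p_y\big]\Phi_j=2q_y^2\,\Sigma p_y\zeta_j .\tag{A3}$$

The other terms of $H$ are

$$p_x^2\tau_z+2q_xp_x\Sigma+\Big[\epsilon W+q^2-q_0^2+\epsilon\sum_ia_iU_i+\sum_{i\ne j}U_i\Big]\tau_z .$$

We now project onto $\chi_i\iota$. From Eq. (A1),

$$\iota^\dagger\Sigma H_0(0,\omega)^{-1}\Sigma\iota=\frac{w\omega-2\Delta^2}{h\,\omega(\omega+2w)}\rho_z=\Big[\frac{h}{w(\omega+2w)}-\frac{\Delta^2}{hw\,\omega}\Big]\rho_z .$$

The diagonal element of Eq. (A3) is therefore $q_y^2(\Delta^2/hw-4h\Lambda_j/w)\rho_z$. Adding the recoil term $q_y^2(w/h)\rho_z$ gives $(w/h)D_jq_y^2\rho_z$, as in Eq. (4). Together with the trap, the depth offsets and Eq. (7), this yields the diagonal of $M$.

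For neighbors at distance $d$, use $U_i\chi_i=\chi_i''-\kappa^2\chi_i$ and integrate by parts against the exponential tail of $\chi_{i+1}$:

$$\langle\chi_i|U_i|\chi_{i+1}\rangle=-2\kappa A_1A_2e^{-\kappa d}=-\epsilon(\beta_i+e^{-N}).$$

This is the off-diagonal part of $M$.

The motion of a line contributes nothing at order $\epsilon$, because $\langle\chi_j|\partial_x\chi_j\rangle=0$. Every other term of order $\epsilon$ carries an additional factor of $q_y$ or an overlap between different lines. We conclude that

$$\|H\mathcal Ju\|\le C\big(\|u''\|+\|u'\|+\epsilon\|u\|\big),\tag{A4}$$

$$\|\mathcal I^\dagger H\mathcal Ju-H_{\rm eff}u\|\le C\big(\|u''\|+\sqrt\epsilon\,\|u'\|+\epsilon^{3/2}\ln N\,\|u\|\big).\tag{A5}$$

Here $\epsilon^{3/2}\ln N=gN^{-1/2}\ln N=o(g)$.

*Step 3: resolvents.* For a unit vector $\eta$, let $\psi=g(H+ig)^{-1}\eta$ and $f=\mathcal I^\dagger\psi$. By Eq. (A2), $\psi=\mathcal If+O(\sqrt\epsilon)$ and $\|f'\|\le C\sqrt\epsilon$.

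For a unit vector $\varphi$, let $u_0=g(H_{\rm eff}-ig)^{-1}\varphi$. Equation (10) and $\|m'\|\le Cg^2$ give $\|u_0'\|\le Cg$. Smooth this function by setting $u=Qu_0$, where $Q=(1+p_x^2/k_c^2)^{-1}$ and $k_c=\epsilon^{1/4}$. Then

$$\|u''\|\le Ck_cg,\qquad\|u-u_0\|\le Cg/k_c,\qquad\|[m,Q]\|\le Cg^2/k_c,\qquad\|Qf-f\|\le C\epsilon^{1/4}.$$

Equations (A4) and (A5) now give

$$g\langle\mathcal Ju,\eta\rangle=\langle(H-ig)\mathcal Ju,\psi\rangle=\langle(H_{\rm eff}-ig)u,f\rangle+o(g)=g\langle\varphi,f\rangle+o(g).$$

The left side equals $g\langle\varphi,\,g(H_{\rm eff}+ig)^{-1}\mathcal I^\dagger\eta\rangle+o(g)$. All errors are uniform in $\varphi$ and $\eta$, so $f=g(H_{\rm eff}+ig)^{-1}\mathcal I^\dagger\eta+o(1)$. ∎

By the Stone–Weierstrass theorem, Lemma 1 extends from the resolvent to every continuous function of $H/g$ that vanishes at infinity.

## Appendix B: Gap and approximate zero modes

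**Lemma 2.** Throughout the control rectangle, $H_{\rm eff}$ and $H$ each have exactly $2n$ eigenvalues of size $o(g)$. The rest of their spectrum obeys $|E|\ge(1-o(1))g_*$. The corresponding projectors satisfy $\|P-\mathcal IP_{\rm eff}\mathcal I^\dagger\|\to0$.

*Proof.* Define $H_R$ from $H_{\rm eff}$ by replacing $W$ with $s$ on the whole axis and keeping only the cusp, if any, that meets $|s-\nu|<2$. By Eq. (10), $H_R^2\ge g_*^2$ in the sector $\rho_x=+1$. Since $H_R$ anticommutes with $\rho_x$, the nonzero spectrum of $H_R^2$ is the same in both sectors.

The kernel lies in the sector $\rho_x=-1$ and consists of the solutions of $vf'=-mf$. This system has $n$ independent solutions. For $|s-\nu|>3/4$ the matrix $M$ is definite, with the sign of $s-\nu$ and eigenvalues exceeding $0.2$ in modulus. All solutions therefore decay there at a rate at least $c\epsilon$. Cutting them off to $|s-\nu|\le1$ costs only $O(e^{-cN^2})$.

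The same reasoning applies to $H_L$, defined with $W=-s$ and no cusps. This gives $2n$ approximate zero modes of $H_{\rm eff}$.

For the lower bound, apply the IMS formula to $H_{\rm eff}^2$ with three cutoffs. Two of them, $\theta_R$ and $\theta_L$, equal 1 on $|s\mp\nu|\le1$ and are supported in $|s\mp\nu|<2$. On the support of the third, $m^2\ge c\epsilon^2\gg g^2$. The localization error is $O(L^{-2})=o(g^2)$. Hence $H_{\rm eff}^2\ge(1-o(1))g_*^2$ on the subspace where $\theta_Ru\perp\ker H_R$ and $\theta_Lu\perp\ker H_L$. This subspace has codimension at most $2n$.

The min–max principle proves the claim for $H_{\rm eff}$, and Lemma 1 transfers it to $H$. ∎

On the loops $\Gamma_j$ we can choose an explicit basis. At a front $z_a=x_a/L$, let $\lambda_a(s)$ be the vanishing eigenvalue of $M$ and $e_a(s)$ its real unit eigenvector. Both have bounded derivatives near the front, because there either $R>0.06$ or $M$ is diagonal. Also $1/2\le|\lambda_a'|\le3/2$. Set

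$$u_a\propto e_a(x/L)\exp\Big[-\frac{w|\lambda_a'(z_a)|}{2hv}\,g^2(x-x_a)^2\Big]\times\begin{cases}i\,(1,-1)^T&\text{(right fronts)},\\ (1,1)^T&\text{(left fronts)},\end{cases}\tag{B1}$$

cut off smoothly to $|s-z_a|\le0.01$. The Gaussian cancels the linear term of $\lambda_a$. The quadratic term and the derivative of $e_a$ leave $\|H_{\rm eff}u_a\|=O(g/N)$.

Let $\phi_a$ be the normalized function $\mathcal Iu_a$, with each $\chi_j$ truncated to $|y-y_j|\le N/10\kappa$. These functions have four properties.

1. They satisfy $\mathcal P\phi_a=\phi_a$ and $\|P-\sum_a|\phi_a\rangle\langle\phi_a|\|\to0$.
2. They vary continuously and piecewise smoothly along the loop, with derivatives bounded by $N^C$.
3. After one loop they undergo exactly the signed permutation (15), by steps 1–4 of Sec. IV.
4. Any two are separated in one of two ways. Either (I) their supports are at least $0.08L$ apart along $x$, or (II) they lie in the same window $|s\mp\nu|<2$, on opposite sides of a space between adjacent lines that is at least $N/\kappa$ wide throughout that window.

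## Appendix C: Localization and adiabatic transport

We now upgrade the $o(1)$ estimates to exponential ones by the Combes–Thomas method [18]. In this appendix $H$ includes $\delta H$, and $P$ projects onto $|E|<g_*/2$. For small $\delta_0$, Lemma 2 shows that $P$ has rank $2n$, that $\|HP\|\le(\delta_0+o(1))g$, and that property 1 holds with error $O(\delta_0)+o(1)$. Therefore

$$\tilde H=H+g_*\sum_a|\phi_a\rangle\langle\phi_a|$$

is invertible, with $\|\tilde H^{-1}\|\le C/g$. Moreover,

$$\psi_a:=g_*\tilde H^{-1}\phi_a=\phi_a+O(\delta_0)+o(1).$$

**A bulk estimate.** Let $\mathcal B$ be the set of points farther than $N/5\kappa$ from every line. We claim that

$$g\|\psi\|_{H^1}+\|\psi\|_{H^1(\mathcal B)}\le C\|\tilde H\psi\|.\tag{C1}$$

The first term follows from $\|\tilde H^{-1}\|\le C/g$ and the elliptic bound used in Step 1.

For the second, write $H=H_b+U\tau_z$, where $U$ is the sum of the wells. The operator $H_b$ is a small perturbation of $H_0(p_x,p_y^2+\kappa^2)$. By Eq. (3), it has a uniformly bounded inverse from $L^2$ to $H^2$. This remains true after conjugation by $e^F$ if the first two derivatives of $F$ are below a small constant. Taking $F$ proportional to a smoothed, truncated distance from the lines gives $\|H_b^{-1}U\tau_z\psi\|_{H^1(\mathcal B)}\le e^{-cN}\|\psi\|$. The identity

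$$\psi=H_b^{-1}\Big[\tilde H\psi-g_*\sum_a\phi_a\langle\phi_a,\psi\rangle-U\tau_z\psi\Big]$$

then proves Eq. (C1).

**Separating weights.** Fix a small $\delta_1>0$. For each $a\ne a'$ we construct a smooth bounded function $F$ that is constant on the supports of $\phi_a$ and $\phi_{a'}$, with values $0$ and $\delta_1N$ respectively.

- In case (I), $F$ is a step in $x$ of width $0.08L$.
- In case (II), $F$ is a step in $y$ of width $N/3\kappa$, centered between the two lines. It is multiplied by a cutoff in $s$ that is supported in the window and equals 1 on $|s\mp\nu|\le1$.

In both cases the first two derivatives of $F$ are bounded by $C\delta_1(g+1_{\mathcal B})$. Now

$$e^FHe^{-F}-H=\big[2\nabla F\cdot\nabla+\nabla^2F-|\nabla F|^2+2i\,\mathbf q\cdot\nabla F\,\sigma_y\big]\tau_z .$$

By Eq. (C1), this operator applied to $\psi$ has norm at most $C\delta_1\|\tilde H\psi\|$.

Conjugation changes each $|\phi_l\rangle\langle\phi_l|$ by $O(\delta_1)$. Indeed, in case (II) $F$ is constant on every support. In case (I) it has slope $O(\delta_1g)$, while $\phi_l$ is a Gaussian of width $O(1/g)$.

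For small $\delta_1$, a Neumann series therefore shows that $e^{\pm F}\tilde H^{-1}e^{\mp F}$ maps $L^2$ to $H^1$ with norm at most $C/g$. This gives $\|e^F\psi_a\|_{H^1}\le C$ and $\|e^{\delta_1N-F}\psi_{a'}\|_{H^1}\le C$. Differentiating along the loop,

$$\dot\psi_a=\tilde H^{-1}\big(g_*\dot\phi_a-\dot{\tilde H}\psi_a\big),$$

so $\|e^F\dot\psi_a\|\le N^C$. By the Cauchy–Schwarz inequality, for $a\ne a'$,

$$\int\big(|\phi_a|+|\psi_a|+|\dot\psi_a|\big)\,|\psi_{a'}|\,d^2r\le e^{-cN}.\tag{C2}$$

**Zero energy.** The Hermitian matrix $G_{la}=\langle\phi_l,\psi_a\rangle$ is close to the identity, and its off-diagonal entries are $O(e^{-cN})$. By the definition of $\psi_a$,

$$H\psi_a=g_*\sum_l(1-G)_{la}\,\phi_l .\tag{C3}$$

Particle-hole symmetry implies $\langle\mathcal P\psi,H\psi\rangle=0$ for every $\psi$. Applying this to $\psi_a$ gives $G_{aa}(1-G_{aa})=O(e^{-cN})$. Since $G_{aa}$ is close to 1, it follows that $H\psi_a=O(e^{-cN})$.

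Define $\gamma_a$ by normalizing $(1+\mathcal P)\psi_a$. These $2n$ functions are $\mathcal P$-invariant, obey Eq. (C2), and satisfy $H\gamma_a=O(e^{-cN})$. The gap then gives $(1-P)\gamma_a=O(e^{-cN})$. They are almost orthonormal, so they span the range of $P$ to this accuracy. This proves parts (a) and (b).

**Holonomy.** Adiabatic transport of $\Psi\in\operatorname{Ran}P$ obeys $\dot\Psi=(1-P)\dot P\Psi$ [19], and here $\|\dot P\|\le N^C$. Thus

$$\frac{d}{dt}\langle\gamma_a,\Psi\rangle=\sum_l\langle\dot\gamma_a,\gamma_l\rangle\langle\gamma_l,\Psi\rangle+O(e^{-cN}).$$

The terms with $l\ne a$ are exponentially small by Eq. (C2). The term with $l=a$ vanishes, because inner products of $\mathcal P$-invariant functions are real and $\gamma_a$ is normalized. So $\Psi$ keeps its coordinates in the moving frame $\{\gamma_a\}$, up to $O(e^{-cN})$.

After a loop, $\tilde H$ returns to itself and the $\phi_a$ undergo the signed permutation (15). The $\gamma_a$ therefore undergo it too. This proves part (c). ∎

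The laboratory frame differs from that of Eq. (1) by the spin rotation $e^{i\mathbf q\cdot\mathbf r\sigma_y}$, which depends on time during steering. This rotation preserves $\mathcal P$ and pointwise norms, and its derivative introduces one factor of $\mathbf r$ in Eq. (C2). Add to $F$ a bounded truncation of $\delta_1g(1+|\mathbf r-\mathbf r_a|^2)^{1/2}$, with $\mathbf r_a$ a point on mode $a$ at its front. The same estimates then show that the extra factor costs only a power of $N$. The holonomy is therefore the same in the laboratory frame.

**Proof of the corollary.** Only the leg $\nu=\bar\nu$ needs a new argument. On it, build the two right-hand trial functions on lines $j$ and $j+1$ from a smooth real orthonormal basis of the kernel of their block of $H_R$, cut off to $|s-\nu|\le1$. Both have $\mathcal C=-1$.

Weights of type (II), or a step near $s=0$, separate this pair from the other modes and the other modes from each other. These weights are constant on every support. So $G$ is block diagonal up to $O(e^{-cN})$, and the single modes are treated as before.

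On the pair, the matrix $\langle\mathcal C\psi_a,H\psi_{a'}\rangle$ is anti-Hermitian by chiral symmetry. By Eq. (C3), it also equals the Hermitian matrix $-g_*G(1-G)$ up to $O(e^{-cN})$. Hence $G=1+O(e^{-cN})$, which proves (a).

At the ends of the leg, the two constructions give the same single modes up to $O(e^{-cN})$. This is because each single mode is almost orthogonal to all the other modes of either construction. These $2n-2$ modes are thus transported back to themselves, and the holonomy acts orthogonally on the remaining plane.

The holonomy is continuous in $\bar\nu$, since the gap of Lemma 2 stays open. At $\bar\nu=s_j-3$ the turning window contains no cusp, and the holonomy is the identity. At $\bar\nu=s_j$ it is Eq. (15). The loops and their inverses therefore attain every angle in $[0,\pi/2]$, and rotations in adjacent coordinate planes generate $SO(n)$. ∎

## References

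[1] A. Y. Kitaev, Phys. Usp. **44**, 131 (2001).

[2] D. A. Ivanov, Phys. Rev. Lett. **86**, 268 (2001).

[3] R. M. Lutchyn, J. D. Sau, and S. Das Sarma, Phys. Rev. Lett. **105**, 077001 (2010); Y. Oreg, G. Refael, and F. von Oppen, *ibid.* **105**, 177002 (2010).

[4] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, *ibid.* **109**, 095302 (2012).

[5] L. Jiang, C. Qu, and C. Zhang, arXiv:1503.01810.

[6] Y.-J. Wu, X.-W. Luo, J. Hou, and C. Zhang, arXiv:2006.06905.

[7] T. Ojanen, Phys. Rev. B **87**, 100506(R) (2013).

[8] J. Alicea, Y. Oreg, G. Refael, F. von Oppen, and M. P. A. Fisher, Nat. Phys. **7**, 412 (2011).

[9] C. V. Kraus, P. Zoller, and M. A. Baranov, arXiv:1302.1824.

[10] Y. Gao, K. Zhang, L.-Z. Meng, J. Hou, N. Li, and Y.-J. Wu, arXiv:2611.07645.

[11] J. Li, T. Neupert, B. A. Bernevig, and A. Yazdani, Nat. Commun. **7**, 10395 (2016); arXiv:1404.4058.

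[12] T. E. Pahomi, M. Sigrist, and A. A. Soluyanov, Phys. Rev. Research **2**, 032068(R) (2020).

[13] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).

[14] K. Wölms, A. Stern, and K. Flensberg, Phys. Rev. Lett. **113**, 246401 (2014).

[15] C.-K. Chiu, M. M. Vazifeh, and M. Franz, arXiv:1403.0033.

[16] L. Jiang *et al.*, Phys. Rev. Lett. **106**, 220402 (2011).

[17] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
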